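# Cancelling drive- and charge-induced frequency shifts in Ge hole spin qubits via polychromatic control

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electrical coupling that drives a germanium hole spin qubit also lets control fields and charge traps shift its frequency. A recent bichromatic scheme removes the second order drive-induced shift and offsets a known static charge shift, but it does not narrow the charge fluctuations. We show analytically, in the same four band model, that additional slow tones suppress the shifts of all traps at once, without knowledge of their positions or charge states. The second order shift stays cancelled and the electric dipole spin resonance (EDSR) rate is preserved. The tones move the dot within a radius $L$. The trap-limited dephasing time then grows as $L^2$, or as $L^3$ at a gate-field sweet spot, whereas ordinary motional narrowing gives $L^{1/2}$ on a line and $L$ in a plane. To leading order in the trap potential and the dot velocity, we prove that these laws are optimal and find their sharp constants. Five and seven slow tones reach the two exponents.

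---

Hole spins in planar germanium are attractive qubits because their spin-orbit coupling (SOC) permits control by gate voltages alone [1–3]. The same coupling makes the Larmor frequency depend on the drive amplitude and on the occupation of nearby charge traps [4,5]. The first effect is reproducible and can be corrected, for instance by quadrature pulses [6]. The second changes whenever a trap switches, and so causes dephasing and repeated recalibration.

Bichromatic driving was developed for addressing qubits in arrays [7]. Tan, Wang, Bai and Zhu [8] showed that a detuned auxiliary tone can also cancel the second order shift of a resonant tone. They further used it to offset the shift of one static defect, and reported a threefold reduction of the residual detuning. This compensation adds a fixed amount to the qubit frequency, so it fits one known charge configuration. As they note, their residual detuning is not a dephasing rate.

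Fluctuating shifts can instead be averaged by moving the qubit. The established law is $T_2^*\propto L^{1/2}$ for a path of length $L$ [9,10], and the narrowing has recently been measured under periodic shuttling [11]. Further protection has been obtained by rotating the spin during the motion [11–13]. For two-qubit gates, a favourable path direction can strongly reduce the prefactor of the narrowing law [14].

Here we improve the exponent, without rotating the spin. We use the fact that the tones of Ref. [8] displace the dot, which is left out of the defect shift there. We find that

(i) slow tones can be added while the second order shift remains cancelled;

(ii) they reduce the variance of the trap-induced detuning as $L^{-4}$, or $L^{-6}$ at a sweet spot;

(iii) no motion chosen independently of the traps does asymptotically better.

| Label | Value | Unit |
|---|---|---|
| $\gamma_1,\gamma_2,\gamma_3$ | 13.14, 4.59, 5.13 | – |
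| $\kappa$ | 3.14 | – |
| $a$ | 50 | nm |
| $E_1$ | 10 | kV/m |
| $\omega_0/2\pi$ | 2.4 | GHz |
| $\Omega_1/2\pi$ | 10 | MHz |
| $\hbar\omega_x$ | 0.54 | meV |
| $X_1=eE_1/K$ | 46 | nm |

TABLE I. Parameters used for illustration. The first six rows are from Ref. [8]. The last two follow from $m=m_0/(\gamma_1+\gamma_2)$, $a^2=\hbar/m\omega_x$ and $K=m\omega_x^2$.

We use the model of Ref. [8]: a four band Luttinger-Kohn Hamiltonian with uniform biaxial strain, a hard-wall well, a vertical field $E_{\rm gate}$, a circular parabolic dot and an in-plane magnetic field. Write $\mathbf r=(x,y)$ and $\mathbf p=(p_x,p_y)$. In the gauge $\mathbf A=(B_yz,-B_xz,0)$,

$$
H_{\rm total}=H_{\rm well}+\tfrac12Kr^2,\qquad [H_{\rm well},\mathbf p]=0. \tag{1}
$$

All heavy-hole–light-hole mixing is contained in $H_{\rm well}$. The two lowest levels $|1\rangle$ and $|2\rangle$ are nondegenerate and are split by $\hbar\omega_0$.

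A drive $e\mathbf E(t)\cdot\mathbf r$ moves the potential minimum to $\mathbf R(t)=-e\mathbf E(t)/K$. We follow it with the unitary $e^{i\mathbf R\cdot\mathbf p/\hbar}$, as is standard for parabolic dots [15]. Up to a c-number, the Hamiltonian becomes exactly

$$
H'=H_{\rm total}-\dot{\mathbf R}\cdot\mathbf p+\sum_i n_iV(\mathbf r+\mathbf R-\mathbf r_i,z), \tag{2}
$$

where $n_i\in\{0,1\}$ is the occupation of a trap at $\mathbf r_i$. The drive-induced shift therefore depends on the velocity of the dot, and the trap-induced shift on its position. This lets us control the two separately. We take

$$
\mathbf R(t)=\hat{\mathbf x}\sum_{\alpha=1,2}X_\alpha\cos(\omega_\alpha t+\phi_\alpha)+\sum_{j=1}^N\ell_j(\cos\theta_j,\sin\theta_j), \tag{3}
$$

with $\theta_j=\nu_jt+\varphi_j$. The first sum is the drive of Ref. [8], with $\omega_1=\omega_0$ and field amplitudes $E_\alpha=KX_\alpha/e$. The second contains $N$ slow circular tones, $\nu_j\ll\omega_0$. All frequencies are rationally independent.

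We keep the displacement to all orders, and expand in $V$ and $\dot{\mathbf R}$. This requires weak traps, $|\dot{\mathbf R}|\ll\omega_xa$, no multiphoton resonance of low order, and $|\mathbf R|$ small compared with the spin-orbit length. For Table I that length is of order $X_1\omega_0/\Omega_1\approx11\ \mu$m.

We first evaluate the drive-induced shift. Let $\Delta_{mn}$ be the energy of level $m$ minus that of level $n$. A field $E\hat{\mathbf x}\cos\omega t$ shifts level $m$ by

$$
\frac{e^2E^2}{4}\sum_{n\ne m}|x_{mn}|^2\left[\frac{2}{\Delta_{mn}}+\frac{2\hbar^2\omega^2}{\Delta_{mn}(\Delta_{mn}^2-\hbar^2\omega^2)}\right]. \tag{4}
$$

Equation (1) gives $\Delta_{mn}(p_x)_{mn}=i\hbar Kx_{mn}$. Inserting this into $\langle m|[x,p_x]|m\rangle=i\hbar$ yields

$$
\sum_{n\ne m}\frac{2|x_{mn}|^2}{\Delta_{mn}}=-\frac1K .
$$

The first term of Eq. (4) is thus the same for both qubit levels. The qubit shift is $C_x(\omega)E^2$, with

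$$
C_x(\omega)=\omega^2\left[\frac{e^2|x_{12}|^2}{\hbar^2\omega_0(\omega_0^2-\omega^2)}+b_x(\omega)\right], \tag{5}
$$

$$
b_x(\omega)=\frac{e^2\hbar}{2}\sum_{n>2}\left[\frac{|x_{2n}|^2}{\Delta_{2n}(\Delta_{2n}^2-\hbar^2\omega^2)}-(2\to1)\right].
$$

The function $b_x$ is regular below the orbital transitions, so the shift of a slow tone is suppressed by $\nu_j^2$. A circular tone has the response $C_x+C_y$ (Supplementary Material, part A).

For the primary tone, the resonant term $\Omega_1^2/[2(\omega_0-\omega)]$ produces the Rabi oscillation and must be removed. Here $\Omega_\alpha=eE_\alpha|x_{12}|/\hbar$. The remaining shift is

$$
\delta_1=E_1^2\omega_0^2b_x(\omega_0)-\frac{3\Omega_1^2}{4\omega_0}.
$$

A negative term of this kind is known for EDSR in a one-dimensional dot [16]. The total second order shift is

$$
\delta\omega^{(2)}=D+C_x(\omega_2)E_2^2,\qquad D=\delta_1+\sum_j\frac{K^2\ell_j^2}{e^2}\big[C_x(\nu_j)+C_y(\nu_j)\big]. \tag{6}
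$$

Since $C_x$ takes both signs near its pole, the method of Ref. [8] still applies. We place $\omega_2$ on the side where $C_xD<0$ and set $E_2^2=-D/C_x(\omega_2)$, which gives $\delta\omega^{(2)}=0$. A known static offset may be included in $D$.

This choice is consistent with perturbation theory when $|D|,|\delta_1|\ll\Omega_1\ll\omega_0$. Indeed, take a detuning $\Delta=|\omega_2-\omega_0|$ with $\Omega_1\ll\Delta\ll\min(\omega_0,\Omega_1^2/|\delta_1|)$. The pole then dominates Eq. (5), and $\Omega_2^2\simeq2\Delta|D|\ll\Delta^2$.

The resonant term of Eq. (2) gives the Rabi rate $\omega_0X_1|(p_x)_{12}|/\hbar=\Omega_1$ wherever the dot is. The other tones therefore leave the gate speed unchanged at leading order. This establishes (i).

We now turn to the traps. They lie in a plane $z=z_d$, a finite distance above the well, and each has the screened potential

$$
V(\mathbf r,z)=\int\frac{d^2k}{(2\pi)^2}\,v(k)\,e^{-k(z_d-z)+i\mathbf k\cdot\mathbf r}. \tag{7}
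$$

We require only that $v$ be bounded and continuous, with $v_0=v(0)\neq0$. This covers Thomas-Fermi screening, $v=e^2/[2\epsilon(k+k_{\rm TF})]$, and screening by a metal gate above the traps.

Let $\rho=|\psi_2|^2-|\psi_1|^2$ be the difference of the two probability densities, summed over the four bands. Let $\mu$ be the distribution of $\mathbf R(t)$ over time, and $\hat\mu(\mathbf k)$ the time average of $e^{i\mathbf k\cdot\mathbf R(t)}$. By Eq. (2), an occupied trap at $\mathbf r_i$ shifts the time-averaged qubit frequency by

$$
\overline{\delta\omega}_c(\mathbf r_i)=\int\frac{d^2k}{(2\pi)^2}\,G(\mathbf k)\,\hat\mu(\mathbf k)\,e^{-i\mathbf k\cdot\mathbf r_i}, \tag{8}
$$

$$
G(\mathbf k)=\frac{v(k)}{\hbar}\int\rho\,e^{w}\,d^2r\,dz,\qquad w=-k(z_d-z)+i\mathbf k\cdot\mathbf r .
$$

The function $G$ decays exponentially at large $k$.

Suppose the traps form a Poisson process of areal density $n$ and are occupied independently with probability $f$. In a given device the variance of the detuning is $f(1-f)\sum_i\overline{\delta\omega}_c(\mathbf r_i)^2$. Averaging over positions and using Parseval's identity gives

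$$
\sigma^2[\mu]=n_d\int\frac{d^2k}{(2\pi)^2}\,|G(\mathbf k)|^2|\hat\mu(\mathbf k)|^2,\qquad n_d=nf(1-f). \tag{9}
$$

For quasi-static Gaussian dephasing, $T_2^*=\sqrt2/\sigma$. Finite averaging times are treated in part B of the Supplementary Material.

The key property is that both qubit states carry the same charge, so $\int\rho=0$ and $G(0)=0$. The trap noise therefore has no weight at long wavelengths. Fluctuations of this type average out faster than independent ones, as is known for hyperuniform systems [17].

To make this quantitative, we note that $\rho$ is even in $\mathbf r$ (part A). The Hellmann-Feynman theorem gives $\int\rho z=(\hbar/e)\,\partial\omega_0/\partial E_{\rm gate}$. Expanding $e^w$,

$$
G=\beta k+o(k),\qquad \beta=\frac{v_0}{e}\frac{\partial\omega_0}{\partial E_{\rm gate}}. \tag{10}
$$

At a gate-field sweet spot $\beta=0$, and the next order gives

$$
G=\mathbf k^{T}M\mathbf k+o(k^2),\qquad M_{ij}=\frac{v_0}{2\hbar}\int\rho\,(z^2\delta_{ij}-r_ir_j). \tag{11}
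$$

We label these two cases $s=1$ and $s=2$. Since ${\rm Re}\,w\le0$, we have $|e^w-1|\le|w|$ and $|e^w-1-w|\le|w|^2/2$. Hence there is a constant $c_s$ such that

$$
|G(\mathbf k)|\le c_sk^s\quad\text{for all }\mathbf k. \tag{12}
$$

Our main result concerns the infimum $\sigma_{\min}^2(L)$ of Eq. (9) over all motions with $|\mathbf R(t)|\le L$. As $L\to\infty$,

$$
\boxed{\;\sigma_{\min}^2(L)=n_d\,[1+o(1)]\times\begin{cases}\dfrac{8\beta^2}{\pi L^4},&\beta\ne0,\\[3mm]\dfrac{24\,\Gamma}{\pi L^6},&\beta=0,\ M\ne0,\end{cases}\;} \tag{13}
$$

where $\Gamma=({\rm tr}M)^2+2\,{\rm tr}M^2$. The asymptotically optimal dwell-time density is proportional to $(1-R^2/L^2)^s$. These profiles are familiar as optimal smoothing kernels in statistics [18].

We prove the lower bound first. Take any family of distributions $\mu_L$ and rescale them to distributions $h_L$ on the unit disc. With $\boldsymbol\xi=L\mathbf k$,

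$$
\frac{L^{2s+2}\sigma^2}{n_d}=\int\frac{d^2\xi}{(2\pi)^2}\,\big|L^sG(\boldsymbol\xi/L)\big|^2\,|\hat h_L(\boldsymbol\xi)|^2 . \tag{14}
$$

Choose a sequence of $L$ along which the left side tends to its lower limit. By compactness, a subsequence of $h_L$ converges weakly to a probability distribution $h$ on the closed disc, so $\hat h_L\to\hat h$ pointwise. Fatou's lemma, Eqs. (10) and (11), and Plancherel's identity then bound the lower limit from below by

$$
I_1[h]=\beta^2\int|\nabla h|^2\,d^2u\qquad\text{or}\qquad I_2[h]=\int|\mathcal Dh|^2\,d^2u,
$$

where $\mathcal D=M_{ij}\partial_i\partial_j$. The derivatives are taken as distributions on the whole plane. We may assume that they are square integrable, since otherwise $I_s$ is infinite. They are supported in the disc.

For $s=1$, integration by parts gives $\int\mathbf u\cdot\nabla h=-2$. The integral of $u^2$ over the disc is $\pi/2$, so the Cauchy-Schwarz inequality gives $\int|\nabla h|^2\ge8/\pi$. Equality holds for $h_1=(2/\pi)(1-u^2)$.

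For $s=2$, define the polynomial

$$
P=\mathcal D(1-u^2)^2=-4(1-u^2)\,{\rm tr}M+8\,\mathbf u^TM\mathbf u .
$$

It satisfies $\mathcal DP=8\Gamma$, so $\int P\,\mathcal Dh=8\Gamma$ for every $h$. The density $h_2=(3/\pi)(1-u^2)^2$ and its gradient vanish at the rim, so $\mathcal Dh_2$ equals $3P/\pi$ on the disc and zero outside. Taking $h=h_2$ shows that the integral of $P^2$ over the disc is $8\pi\Gamma/3$. Cauchy-Schwarz now gives $I_2[h]\ge24\Gamma/\pi$, with equality for $h_2$.

For the upper bound, put $h_L=h_s$ in Eq. (14). By Eq. (12), the integrand is at most $c_s^2\xi^{2s}|\hat h_s|^2$. This is integrable because $h_s$ has square integrable derivatives of order $s$. Dominated convergence gives the limit $I_s[h_s]$.

It remains to realize these densities by a motion. Any distribution on the disc is a weak limit of distributions on finitely many points. A smooth closed path can dwell at those points for the prescribed fractions of its period, with an arbitrarily small fraction spent in transit. At fixed $L$, Eq. (9) is continuous under weak limits, because $|G|^2$ is integrable and $|\hat\mu|\le1$. Periodic drives therefore reach the same infimum, which proves Eq. (13).

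The optimal exponents do not need elaborate waveforms. For the drive of Eq. (3), averaging over the independent phases gives

$$
\hat\mu(\mathbf k)=J_0(k_xX_1)\,J_0(k_xX_2)\prod_{j=1}^NJ_0(k\ell_j). \tag{15}
$$

The first two factors have modulus at most one. Thus the primary tone and the tone that cancels Eq. (6) cannot increase $\sigma$. Taking $\ell_j=L/N$ and using Eq. (12),

$$
\sigma^2\le\frac{n_dc_s^2}{2\pi}\left(\frac NL\right)^{2s+2}\int_0^\infty x^{2s+1}J_0(x)^{2N}dx . \tag{16}
$$

Since $J_0(x)^2\le2/\pi x$ [19], the integral is finite for $N\ge2s+3$. Five slow tones give $L^{-4}$, and seven give $L^{-6}$ at a sweet spot. This completes (ii) and (iii).

Fewer tones are already useful. For $N\le2s+1$, inserting the same Bessel inequality directly into Eq. (9) gives $\sigma^2=O(L^{-N})$. Each tone thus contributes one power of $L$.

There is also a bound that needs no assumption on trap statistics. For $N\ge2s+5$, Eq. (8) gives

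$$
\sup_{\mathbf r_i}|\overline{\delta\omega}_c(\mathbf r_i)|\le\frac{c_s}{2\pi}\left(\frac NL\right)^{s+2}\int_0^\infty x^{s+1}|J_0(x)|^Ndx<\infty . \tag{17}
$$

In the single-defect setting of Ref. [8], one fixed drive therefore suppresses the offset at least as fast as $L^{-3}$, wherever the defect lies in the trap layer and whenever it switches.

For comparison, noise with positive short-range correlations, as used in Refs. [9–11], has $G(0)\ne0$. The argument above then reduces to $\int h^2\ge1/\pi$ on the disc. For motion along a line, $|G|^2$ is replaced by $S(k_\parallel)=\int|G|^2dk_\perp/2\pi$, and the argument reduces to $\int h^2\ge1/2$ on $[-1,1]$. These two cases recover ordinary motional narrowing and form the first two rows of Table II.

| Motion and noise | Optimal density | $\sigma^2_{\min}/n_d$ at large $L$ | $T_2^*$ |
|---|---|---|---|
| Line, $S(0)\ne0$ | uniform | $S(0)/2L$ | $L^{1/2}$ |
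| Plane, $G(0)\ne0$ | uniform | $G(0)^2/\pi L^2$ | $L$ |
| Line of Eq. (22), thin well, nearby traps | $1-R^2/L^2$ | $6\lvert\det M\rvert/(\sqrt{2\pi}\,a^3L^3)$ | $L^{3/2}$ |
| Plane, screened traps | $1-R^2/L^2$ | $8\beta^2/\pi L^4$ | $L^2$ |
| Plane, screened traps, $\beta=0$ | $(1-R^2/L^2)^2$ | $24\Gamma/\pi L^6$ | $L^3$ |

TABLE II. Best suppression for motions with $|\mathbf R|\le L$. The last three rows are the results of this work.

To estimate the gain at finite $L$, we take the thin-well limit, in which the vertical wavefunction is rigid, with $\mathbf B\parallel[100]$. To leading order in the inverse heavy-hole–light-hole gap $\Delta_{\rm LH}$, the $g$-factor is [20]

$$
g_x=3q+\frac{6}{m_0\Delta_{\rm LH}}\left(\lambda\langle p_x^2\rangle-\lambda'\langle p_y^2\rangle\right). \tag{18}
$$

Here $q$ is the cubic Zeeman parameter, $\lambda=\kappa\gamma_2-2\eta_h\gamma_3^2$ and $\lambda'=\kappa\gamma_2-2\eta_h\gamma_2\gamma_3$. The number $\eta_h$ depends on the vertical confinement. Part D of the Supplementary Material shows that

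$$
G=\mathbf k^TM\mathbf k\;e^{-k^2a^2/4}F(k),\qquad M\propto{\rm diag}(\lambda,-\lambda'). \tag{19}
$$

The factor $F\le1$ accounts for the trap setback and for Thomas-Fermi screening. It can be set to one for nearby traps, whose setback and screening length are much smaller than $a$.

Let $\sigma_{\rm st}$ be the value of $\sigma$ for a dot at rest. With $F=1$, a single slow tone of radius $\ell$ gives

$$
\frac{\sigma^2}{\sigma_{\rm st}^2}=e^{-\zeta}\left[(1-\zeta)^2\,{\rm I}_0(\zeta)+\zeta\left(\tfrac32-\zeta\right){\rm I}_1(\zeta)\right], \tag{20}
$$

where $\zeta=\ell^2/a^2$ and ${\rm I}_0,{\rm I}_1$ are modified Bessel functions. At $\ell=a$ the ratio is $0.104$. The required field is about 11 kV/m, close to the primary amplitude in Table I. One such tone thus reduces the root-mean-square shift of all the unknown, switching traps by a factor of 3.1.

For the optimal density, at every $L$,

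$$
\frac{\sigma^2}{\sigma_{\rm st}^2}\le48\left(\frac{a_*}{L}\right)^6,\qquad a_*^{-6}=\frac18\int_0^\infty k^5F^2e^{-k^2a^2/2}dk . \tag{21}
$$

We have $a_*=a$ for $F=1$, and $a_*\approx1.9a$ for a setback equal to $a$ with strong screening. Equation (21) lengthens $T_2^*$ at least 18-fold at $L=5a_*$.

A single averaging axis, as in a conveyor, can also beat the square-root law. If $\lambda\lambda'>0$, orient it at the angle $\vartheta$ to $\mathbf B$ given by

$$
\tan^2\vartheta=\lambda'/\lambda . \tag{22}
$$

The quadratic form in Eq. (19) then vanishes for wavevectors normal to the axis. Hence $S(0)=0$, and the optimum is the third row of Table II (part D). With Table I and the value $\eta_h\approx0.42$ reported for a 16 nm well [20], we obtain $\vartheta\approx40^\circ$. Equations (19)–(22) hold until corrections to the thin-well limit take over. The general laws, $L^{-1}$ on a line and Eq. (13) in the plane, then apply.

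In conclusion, polychromatic driving cancels the second order drive-induced shift and also suppresses the fluctuating charge shifts that a fixed compensation cannot follow. The gain exceeds ordinary motional narrowing by whole powers of $L$, and Eq. (13) is the best that a trap-independent motion can achieve at the order considered. The cost is the power of the slow tones and, for planar motion, a second in-plane field component.

The results rely on the uniform strain and rigid parabolic confinement of the model. Excursions of many dot radii would need travelling-wave gates. Strain gradients, strong static disorder and terms of second order in $V$ can restore $G(0)\ne0$, and so limit the useful range of $L$. Hyperfine noise is narrowed only at the ordinary rate, and spatially uniform gate noise is not narrowed. Dynamical decoupling remains a complementary remedy for both.

**Supplementary Material.**

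*A. Symmetry.* Time reversal and a $\pi$ rotation about $z$ each reverse an in-plane magnetic field. Their product $\Theta$ is therefore an antiunitary symmetry of $H_{\rm total}$. It has $\Theta^2=+1$, reverses $\mathbf r$ and preserves $z$. The eigenstates can be chosen invariant under $\Theta$. Their densities are then even in $\mathbf r$, and all $x_{mn}$ and $y_{mn}$ are imaginary.

It follows that $|(x\pm iy)_{mn}|^2=|x_{mn}|^2+|y_{mn}|^2$, so a circular tone has the response $C_x+C_y$. The evenness of $\rho$ removes the terms $\int\rho\,\mathbf r$ and $\int\rho z\,\mathbf r$ from Eqs. (10) and (11).

*B. Finite averaging time.* Consider the slow tones alone, with trap occupations fixed during a time $t$. Expand each factor $e^{i\mathbf k\cdot\ell_j(\cos\theta_j,\sin\theta_j)}$ in Bessel functions and average over the initial phases $\varphi_j$. The variance of the accumulated qubit phase is

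$$
\sigma^2t^2+\sum_{\mathbf m\ne0}\sigma_{\mathbf m}^2\,\frac{4\sin^2(\mathbf m\cdot\boldsymbol\nu\,t/2)}{(\mathbf m\cdot\boldsymbol\nu)^2},
$$

$$
\sigma_{\mathbf m}^2=n_d\int\frac{d^2k}{(2\pi)^2}|G|^2\prod_jJ_{m_j}(k\ell_j)^2 .
$$

The weights, including $\mathbf m=0$, sum to $\sigma_{\rm st}^2$. They decay exponentially in $|\mathbf m|$, because $G$ decays exponentially and $|J_m(x)|\le(x/2)^{|m|}/|m|!$.

For almost every $\boldsymbol\nu$, the beat frequencies $|\mathbf m\cdot\boldsymbol\nu|$ are bounded below by an inverse power of $|\mathbf m|$. The sum is then bounded uniformly in time, and the bound falls as the inverse square of the overall frequency scale. Equation (9) thus governs the long-time dephasing. A short gate resolves fewer beats and gains correspondingly less.

*C. Velocity corrections.* The $L^{-4}$ upper bound extends to each finite order in $\dot{\mathbf R}$. Let $|u_m(\boldsymbol\theta)\rangle$ be the orthonormal qubit states dressed by the nonresonant part of the drive, where $\boldsymbol\theta$ lists the tone phases. To first order in $V$, the trap enters through $\langle u_m|e^w|u_n\rangle e^{i\mathbf k\cdot\mathbf R(\boldsymbol\theta)}$.

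Orthonormality gives $\langle u_m|e^w|u_n\rangle=\delta_{mn}+O(k)$, order by order. The traceless part, which contains both the detuning error and the Rabi error, is therefore $O(k)$.

At a finite order this part is a trigonometric polynomial in $\boldsymbol\theta$. The phase average replaces the factors $J_0$ in Eq. (15) by finitely many products of $J_m$. Each $|J_m(x)|$ is bounded by a constant times $(1+x)^{-1/2}$, so the estimate of Eq. (16) applies with $s=1$. Its prefactor carries the corresponding power of the expansion parameters. We claim the sharp constants in Eq. (13) only at leading order.

*D. Thin-well limit.* The heavy-hole subband Hamiltonian underlying Eq. (18) contains the term $\pm\frac12\mathbf p^T\Lambda\mathbf p$ for the two spin states, where

$$
\Lambda=\frac{6\mu_BB}{m_0\Delta_{\rm LH}}\,{\rm diag}(\lambda,-\lambda').
$$

Each spin state is thus an oscillator ground state with inverse masses $1/m\pm\Lambda_{ii}$. To first order in $\Lambda$, its variances are $\langle r_i^2\rangle=\frac12a^2(1\pm\frac12m\Lambda_{ii})$. Subtracting the two Gaussian form factors gives Eq. (19), with

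$$
M=-\frac{v_0ma^2}{4\hbar}\Lambda,\qquad F(k)=\frac{v(k)}{v_0}\big\langle e^{-k(z_d-z)}\big\rangle .
$$

The angular average of $(\mathbf k^TM\mathbf k)^2$ is $\Gamma k^4/8$, so $\sigma_{\rm st}^2=n_d\Gamma/2\pi a_*^6$. Since $|G|\le|\mathbf k^TM\mathbf k|$, the density $h_2$ gives $\sigma^2\le24n_d\Gamma/\pi L^6$ at every $L$. The ratio is Eq. (21).

For Eq. (20), we use Weber's integral [19],

$$
\int_0^\infty k\,e^{-ck^2}J_0(k\ell)^2dk=\frac{1}{2c}\,e^{-\zeta}\,{\rm I}_0(\zeta),\qquad\zeta=\frac{\ell^2}{2c}.
$$

We differentiate twice in $c$, divide by the value $c^{-3}$ at $\ell=0$, and set $c=a^2/2$.

For the axis of Eq. (22), $M_{\perp\perp}=0$ and hence $M_{\parallel\perp}^2=|\det M|$. With $F=1$, integration over $k_\perp$ gives

$$
S(k_\parallel)=\frac{k_\parallel^2\,e^{-k_\parallel^2a^2/2}}{\sqrt{2\pi}\,a^3}\left(4|\det M|+M_{\parallel\parallel}^2k_\parallel^2a^2\right).
$$

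The rescaling argument of Eq. (14) reduces the problem to minimizing $\int h'^2$ over distributions on $[-1,1]$. From $\int uh'=-1$ and Cauchy-Schwarz, $\int h'^2\ge3/2$, with equality for $h=\frac34(1-u^2)$. This gives the third row of Table II.

**Data Availability.** This work is analytical, and no data were generated. Numerical values are evaluations of the stated formulas.
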